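# Deciding Termination and Monadic Decomposability for Word Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two basic questions about a logical constraint go beyond satisfiability. The first is whether a transitive relation that it defines is well-founded. The second is whether it is equivalent to a Boolean combination of constraints on single variables. Both are decidable for linear arithmetic and for automatic structures. We show that they are decidable for word equations with regular constraints. For well-foundedness we allow arbitrary existential formulas, which also gives a decision procedure for liveness from a given reachability relation. For decomposability we allow quantifier-free formulas, a restriction that cannot be dropped. More generally, we decide whether a quantifier-free string constraint has an infinite clique. The proofs represent words by partial grammars of bounded width, on which concatenation can be certified by a tree automaton.

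## 1 Introduction

Word equations with regular constraints are the core of most logics for string-manipulating programs. Their satisfiability problem is decidable [19, 24], which makes them suitable for checking safety properties. Two other standard tasks do not reduce to satisfiability in any evident way.

The first is *termination*. A common proof method covers the transitive closure of a program by well-founded relations [23]. Liveness of a system with a known reachability relation also reduces to well-foundedness of a transitive relation [8, 26].

The second is *monadic decomposability* [18, 27]: can a formula be rewritten as a Boolean combination of formulas with one variable each? For strings, this asks whether a constraint can be replaced, without loss, by regular constraints on its individual variables. It is the condition imposed on assertions in the decision procedures of [6].

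Both tasks ask for an infinite clique in a definable graph, that is, for the value of a *Ramsey quantifier*. This is decidable in linear arithmetic [8, 4] and in word- and tree-automatic structures [16, 3]. All these structures have decidable first-order theories. For concatenation, already the positive $\forall\exists^3$-theory is undecidable [10]. To our knowledge, neither task was known to be decidable for word equations.

**Contributions.** Our **first contribution** is an algorithm that decides whether a transitive relation, given by an existential string formula, is well-founded (Section 4). Our **second contribution** is an algorithm for the infinite clique problem of quantifier-free string formulas, with no transitivity assumption (Section 5). It follows that monadic decomposability is decidable, as is decomposability along any partition of the variables. Our **third contribution** is a set of simple lower bounds that delimit these results (Section 6). We do not settle the clique problem for existential formulas that are not transitive.

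**Organization.** We begin with examples in Section 2. Section 3 introduces partial grammars, which Sections 4 and 5 use to prove the main theorems. Section 6 contains the lower bounds, Section 7 reviews earlier work, and Section 8 lists open questions. Proofs of the technical lemmas are in the appendices.

## 2 Motivating Examples

### 2.1 A Termination Argument

Let $(w,u)$ be related to $(w',u')$ if $w'$ is a rotation of $w$, the word $u$ is a proper factor of $u'$, and $u'$ is a factor of $w'w'$:
$$\exists p,q,r,s,r',s'.\quad w=pq\ \wedge\ w'=qp\ \wedge\ u'=rus\ \wedge\ u'\ne u\ \wedge\ w'w'=r'u's'.$$
This relation is transitive. It has no infinite chain, because $u$ grows while its length stays at most $2|w|$. If we only require $w$ to be a factor of $w'$, the relation remains transitive but has infinite chains. Our first algorithm distinguishes the two cases.

### 2.2 Chains of Increasingly Complex Words

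Let $(x,r)$ be related to $(y,s)$ if $x$ is a prefix of $y$, both $r$ and $s$ lie in $a^+$, $r$ is a proper prefix of $s$, and $bsb$ is a factor of $y$. This relation is transitive and has infinite chains. In each of them, the first component of the $j$-th element contains at least $j-1$ different factors $ba^eb$. So the words in a chain may accumulate unboundedly many independent features. Our grammars will leave the irrelevant ones unspecified.

### 2.3 Decomposability and Finite Cliques

The equation $xy=yx$ is not monadically decomposable. The formula $xy=yx\wedge x\in a^+$ is, since it defines $a^+\times a^*$.

An infinite clique cannot be detected by looking for a large finite one. The formula $xy=x'y'\wedge x\neq x'$, read as a relation between $(x,y)$ and $(x',y')$, has finite cliques of every size, given by the factorizations of a long word. It has no infinite clique.

## 3 String Constraints and Partial Grammars

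### 3.1 String Constraints

Let $\Sigma$ be a finite nonempty alphabet. A *term* is a word over $\Sigma$ and variables. The atoms are *word equations* $U=V$ and *regular constraints* $U\in L$, where $U,V$ are terms and $L$ is given by a finite automaton. A *quantifier-free formula* is a Boolean combination of atoms. An *existential formula* is a quantifier-free formula preceded by existential quantifiers. Variables range over $\Sigma^*$.

Let $R$ be a binary relation. An infinite sequence $a_1,a_2,\dots$ is a *chain* if $R(a_i,a_{i+1})$ for all $i$. It is a *clique* if $R(a_i,a_j)$ for all $i<j$. Chains and cliques are always infinite, and they may repeat elements. The relation is *well-founded* if it has no chain.

Throughout, $\varphi(\bar x,\bar y)$ is an existential formula defining a relation on $n$-tuples of words. Compute a surjective morphism $\mu:\Sigma^*\to M$ onto a finite monoid that recognizes all regular languages in $\varphi$, the language $\{\varepsilon\}$, and each $\{a\}$ with $a\in\Sigma$. We call $\mu(w)$ the *type* of $w$.

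We can compute an equivalent *normal form* $\exists\bar z\,(\psi_1\vee\dots\vee\psi_r)$, in which each $\psi_i$ is a conjunction of

- *joins* $uv=w$, where $u,v,w$ are variables, and
- *type constraints* $\mu(u)=s$, where $u$ is a variable and $s\in M$.

Indeed, subterms can be named by new variables, and types determine letters and the empty word. A disequation says that one side is a proper prefix of the other, or that the sides have different letters after a common prefix. Let $\kappa$ be $15$ times the total number of variables and joins in the normal form.

We use the following result.

**Theorem 3.1** ([3]; see also [16]). *Given a tree automaton for a tree-regular binary relation $R$ on finite ranked trees, it is decidable whether $R$ has a clique of pairwise distinct trees.*

### 3.2 Parsing

A word over a linearly ordered alphabet is *unimodal* if it is a non-decreasing word followed by a non-increasing word. Equivalently, it has no factor $ba^ec$ with $e\geq1$ and $b>a<c$.

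Let $A_0=\Sigma$, and let $A_{t+1}$ be the set of nonempty unimodal words over $A_t$, each regarded as one letter. Every $A_t$ is countable. We identify it with a subset of $\{t\}\times\mathbb N$ and order it by the second coordinate. For $c\in A_{t+1}$, let $\rho(c)\in A_t^+$ be the word that $c$ stands for, and extend $\rho$ to a morphism. The *expansion* of $c\in A_t$ is $\rho^t(c)\in\Sigma^+$.

A *gap* of a word is a place between two consecutive letters. A gap of $w\in A_t^*$ is a *break* if it lies immediately after the letter $b$ in a factor $ba^ec$ with $e\ge1$ and $b>a<c$. Cutting $w$ at its breaks gives unimodal *blocks*. The sequence of blocks is a word $\pi(w)\in A_{t+1}^*$ with $\rho(\pi(w))=w$.

For $w\in\Sigma^*$, put $w^{(t)}=\pi^t(w)$. The last gap of a word is never a break, so $|w^{(t)}|\le 1$ for all large $t$. The next lemma says that parsing respects concatenation, except in a small window.

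**Lemma 3.2.** *Let $u,v\in\Sigma^*$. For every $t\geq0$ there are $\alpha_t,\beta_t,p_t,q_t,m_t\in A_t^*$ with*
$$u^{(t)}=\alpha_tp_t,\qquad v^{(t)}=q_t\beta_t,\qquad (uv)^{(t)}=\alpha_tm_t\beta_t,$$
*such that $p_t,q_t,m_t$ have length at most $5$, $p_0=q_0=m_0=\varepsilon$, and*
$$\rho(p_{t+1})=\gamma_tp_t,\qquad \rho(q_{t+1})=q_t\delta_t,\qquad \rho(m_{t+1})=\gamma_tm_t\delta_t \tag{1}$$
*for some unimodal, possibly empty, words $\gamma_t,\delta_t$.*

### 3.3 Partial Grammars

A *symbol of level $t$* is a pair $(t,a)\in\mathbb N^2$. Symbols of the same level are ordered by their second coordinate.

**Definition 3.3.** A *(partial) grammar* consists of:

- a finite set $S$ of symbols, each with a type in $M$;
- for some symbols $c\in S$ of positive level, a *rule* $\rho(c)$, which is a nonempty unimodal word over the symbols of $S$ one level below $c$, whose types multiply to the type of $c$;
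- a *height* $h$ and a tuple of *roots*, each of which is $\varepsilon$ or a symbol of $S$ of level $h$.

Symbols without a rule are *holes*. The *width* is the largest number of symbols with a rule on any one level.

The number of holes and the lengths of rules are not restricted. A *valuation* assigns to each symbol a word of $\Sigma^*$ of the same type, consistently with the rules. Every choice of words of the right types for the holes extends to exactly one valuation. The tuple that a valuation assigns to the roots is a *value* of the grammar.

Since $\mu$ is surjective, every grammar has a value. A grammar is *rigid* if each hole has the type of a letter of $\Sigma$. A rigid grammar has exactly one value.

Let $H$ be a grammar of height $h$ with a root $r_u$ for each variable $u$ of the normal form. A *certificate* for a join $uv=w$ consists of words $p_t,q_t,m_t$ of length at most $5$ over the level-$t$ symbols of $H$, for $0\le t\le h$, such that:

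- $p_0=q_0=m_0=\varepsilon$, and all symbols in these words have rules;
- for each $t<h$, equations (1) hold for some unimodal, possibly empty, words $\gamma_t,\delta_t$;
- $r_u=\alpha p_h$, $r_v=q_h\beta$ and $r_w=\alpha m_h\beta$ for some words $\alpha,\beta$.

We say that $H$ *extends* $G$ if all symbols, types and rules of $G$ are present in $H$. A root $r$ of $H$ *descends* to a root $r'$ of $G$ if both are $\varepsilon$, or if $r'$ is obtained from $r$ by applying zero or more rules of length one.

**Definition 3.4.** Let $G,G'$ be grammars of width at most $k$, with $n$ roots each. Then $R_k(G,G')$ holds if there is a grammar $H$ of width at most $k$, with roots for $\bar x,\bar y,\bar z$, such that:

- (R1) $H$ extends $G$ and $G'$. Its roots for $\bar x$ descend to the roots of $G$, and its roots for $\bar y$ descend to the roots of $G'$.
- (R2) Every hole of $G$ is a hole of $H$.
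- (R3) For some disjunct $\psi_i$, the roots of $H$ satisfy all type constraints of $\psi_i$, and all joins of $\psi_i$ have certificates.

The definition is deliberately asymmetric: $H$ may fill the holes of $G'$, but not those of $G$.

**Lemma 3.5 (Soundness).** *If $R_k(G,G')$ holds and $\bar a$ is a value of $G$, then $\varphi(\bar a,\bar b)$ holds for some value $\bar b$ of $G'$.*

*Proof.* Fix a valuation of $G$ with value $\bar a$, and let $H$ be as in Definition 3.4. Give each hole of $H$ that belongs to $G$ its word under this valuation. Give the other holes arbitrary words of the right types. By (R1), (R2) and induction on the level, the resulting valuation $\nu$ of $H$ agrees with the given one on all symbols of $G$. Its restriction to $G'$ is a valuation; let $\bar b$ be its value.

For each certificate, (1) gives $\nu(p_t)\nu(q_t)=\nu(m_t)$ by induction on $t$. Hence $\nu(r_u)\nu(r_v)=\nu(r_w)$. By (R3), the words assigned to the roots of $H$ satisfy some $\psi_i$. By (R1), those for $\bar x$ and $\bar y$ are $\bar a$ and $\bar b$. ∎

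For the converse, we build grammars by parsing. Let $\bar a$ be a tuple of words. Let $h(\bar a)$ be the least $t$ such that $|a^{(t)}|\le1$ for every component $a$. Let $L(\bar a)$ be the finite set of letters that occur in the words $a^{(t)}$ with $t\le h(\bar a)$.

For a set $P\subseteq L(\bar a)$ of letters of positive level, the grammar $G(\bar a,P)$ has symbol set $L(\bar a)$. Each symbol has the type of its expansion, and exactly the symbols in $P$ have a rule, given by $\rho$. The height is $h(\bar a)$, and the roots are the words $a^{(h(\bar a))}$.

**Lemma 3.6 (Completeness).** *Suppose that $\varphi(\bar a,\bar b)$ holds. There is a set $Q$ of letters of positive level, with at most $\kappa$ letters per level, that has the following property. Let $P\subseteq L(\bar a)$ and $P'\subseteq L(\bar b)$ be sets of letters of positive level, with at most $\ell$ letters per level. If*
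$$(Q\cup P')\cap L(\bar a)\subseteq P, \tag{2}$$
*then $R_{2\ell+\kappa}\big(G(\bar a,P),G(\bar b,P')\big)$ holds.*

*Proof.* Choose $\bar c$ such that $\bar d=(\bar a,\bar b,\bar c)$ satisfies a disjunct $\psi_i$. For $1\le t\le h(\bar d)$, put into $Q$:

- the letters of the words $p_t,q_t,m_t$ that Lemma 3.2 provides for the joins of $\psi_i$;
- each word $d^{(t)}$ of length one, where $d$ is a component of $\bar d$.

Take $H=G(\bar d,Q\cup P\cup P')$. It extends both grammars, and the letters of the second kind make its roots descend to theirs. Condition (R2) follows from (2), and Lemma 3.2 gives (R3). ∎

Finally, $R_k$ is tree-regular under a suitable encoding. The reason is that a monotone word is determined by the multiplicity of each symbol. With Theorem 3.1 this gives the following.

**Lemma 3.7.** *Given $\varphi$ and $k$, it is decidable whether $R_k$ has a clique, and whether it has a clique consisting of rigid grammars.*

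## 4 Termination Is Decidable

**Theorem 4.1.** *There is an always terminating algorithm that, given an existential formula $\varphi(\bar x,\bar y)$, accepts if $\varphi$ has a clique and rejects if $\varphi$ has no chain.*

For a transitive relation, chains and cliques are the same thing.

**Corollary 4.2.** *Well-foundedness is decidable for transitive relations given by existential formulas.*

**Corollary 4.3.** *Consider a transition system on tuples of words. Suppose that the transitive closure $\to^+$ of its transition relation, and sets $I,F_1,\dots,F_r$ of states, are given by existential formulas. It is decidable whether some infinite run starts in $I$ and visits every $F_l$ infinitely often.*

*Proof.* Relate $\bar x$ to $\bar y$ if $\bar s\to^+\bar x\to^+\bar z_1\to^+\cdots\to^+\bar z_r\to^+\bar y$ for some $\bar s\in I$ and $\bar z_l\in F_l$. This relation is existential and transitive. It has a chain exactly when such a run exists. ∎

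The main point in the proof of the theorem is condition (2). Rules needed by later elements of a clique impose rules on earlier ones, and we must prevent these from accumulating.

*Proof of Theorem 4.1.* The algorithm accepts if and only if $R_{5\kappa}$ has a clique. This is decidable by Lemma 3.7.

Suppose that $G_1,G_2,\dots$ is a clique of $R_{5\kappa}$. Choose a value of $G_1$ and apply Lemma 3.5 to $(G_1,G_2)$, then to $(G_2,G_3)$, and so on. This produces a chain of $\varphi$. So the algorithm rejects if $\varphi$ has no chain.

Now let $\bar a_1,\bar a_2,\dots$ be a clique of $\varphi$. Write $L_i=L(\bar a_i)$. For $i<j$, let $Q_{ij}$ be the set that Lemma 3.6 provides for $(\bar a_i,\bar a_j)$.

The set $L_1$ is finite. By the pigeonhole principle and Ramsey's theorem, there is an infinite set of later indices on which both $Q_{1j}\cap L_1$ and $Q_{jl}\cap L_1$ (for $j<l$) are constant. Keep only these later indices. Repeat the argument with the least of them in place of $1$, and continue in this way. After renumbering, there are sets $P_i',P_i''$ with
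$$Q_{ij}\cap L_i=P_i'\quad\text{for all } j>i,\qquad\qquad Q_{jl}\cap L_i=P_i''\quad\text{for all } l>j>i.$$

Put $P_i=P_i'\cup P_i''$. Then $P_i\subseteq Q_{i,i+1}\cup Q_{i+1,i+2}$, so $P_i$ has at most $2\kappa$ letters per level. For $i<j$ we have $Q_{ij}\cap L_i\subseteq P_i$ and
$$P_j\cap L_i\ \subseteq\ (Q_{j,j+1}\cup Q_{j+1,j+2})\cap L_i\ =\ P_i''\ \subseteq\ P_i .$$
Thus (2) holds. By Lemma 3.6, the grammars $G(\bar a_i,P_i)$ form a clique of $R_{5\kappa}$, and the algorithm accepts. ∎

## 5 Cliques and Decomposability

**Theorem 5.1.** *It is decidable whether a quantifier-free formula $\varphi(\bar x,\bar y)$ has a clique.*

Adding the conjunct $\bar x\ne\bar y$ covers cliques of pairwise distinct tuples, which is the usual definition of the Ramsey quantifier.

Let $\Pi$ be a partition of the free variables of a formula. The formula is *$\Pi$-decomposable* if it is equivalent to a Boolean combination of formulas whose free variables each lie in a single block of $\Pi$. It is *monadically decomposable* if this holds for the partition into singletons. A relation is *recognizable* if it is a finite union of products of regular languages.

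**Corollary 5.2.** *Given a quantifier-free formula $\chi$ and a partition $\Pi$, one can decide whether $\chi$ is $\Pi$-decomposable, and compute a decomposition if so. In particular, it is decidable whether $\chi$ defines a recognizable relation.*

*Proof.* Let $\bar x$ be a block and $\bar z$ the remaining variables. Write $\bar a\sim\bar a'$ if $\chi(\bar a,\bar c)\leftrightarrow\chi(\bar a',\bar c)$ for all $\bar c$. As in [18, 13], $\chi$ is $\Pi$-decomposable if and only if $\sim$ has finite index for every block. Necessity is clear. For sufficiency, each class is then defined by a Boolean combination of finitely many formulas $\chi(\bar x,\bar c)$, and $\chi$ defines a union of products of classes.

We claim that $\sim$ has infinite index if and only if the quantifier-free formula
$$\varphi\big((\bar x,\bar z),(\bar x',\bar z')\big)\ :=\ \neg\big(\chi(\bar x,\bar z)\leftrightarrow\chi(\bar x',\bar z)\big)$$
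has a clique. The $\bar x$-parts of a clique are pairwise inequivalent. Conversely, take an infinite set of pairwise inequivalent tuples. Some $\bar c_1$ splits it into two nonempty parts, according to the truth value of $\chi(\cdot,\bar c_1)$. Keep an infinite part, choose $\bar a_1$ from the other part, and repeat. The pairs $(\bar a_i,\bar c_i)$ form a clique.

So Theorem 5.1 decides decomposability. A quantifier-free decomposition can then be found by enumeration, since equivalence of quantifier-free formulas is decidable [24]. Finally, a word equation in one variable has a regular solution set [11], and the truth of a regular constraint in one variable depends only on the type of that variable. Hence $\chi$ is monadically decomposable exactly when it defines a recognizable relation. ∎

Without transitivity, the argument of Section 4 is not enough, because different earlier elements may fill the same hole in different ways. We show that quantifier-free formulas need no such holes.

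### 5.1 Tight Words

The following definitions apply over any alphabet. A *diagram* consists of a finite set $W$ of nonempty words and a set $J$ of *joins*, which are pairs $(u,v)$ with $u,v,uv\in W$. Its *size* is $|W|+|J|$. Its gaps are the pairs $(w,g)$ with $w\in W$ and $0<g<|w|$.

A join $(u,v)$ *links* each gap $(u,g)$ with $(uv,g)$, and each gap $(v,g)$ with $(uv,|u|+g)$. The gap $(uv,|u|)$ is the *seam* of the join. Two gaps are *connected* if they are equal or joined by a path of links.

**Definition 5.3.** A diagram is *tight* if every gap is connected to a seam. A word is *$N$-tight* if it is empty or belongs to a tight diagram of size at most $N$.

**Lemma 5.4.** *Letters are $1$-tight. Let $u$ be $N$-tight and $v$ be $N'$-tight. Then:*

1. *$uv$ is $(N+N'+2)$-tight;*
2. *every power of $u$ is $(N+4)$-tight;*
3. *if $\theta$ is a morphism that maps each letter to a nonempty $c$-tight word, then $\theta(u)$ is $N(c+4)$-tight.*

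**Lemma 5.5.** *If $w\in\Sigma^*$ is $N$-tight, then each $w^{(t)}$ contains at most $15N$ different letters.*

**Lemma 5.6.** *From a quantifier-free formula $\varphi$ one can compute a number $N$ with the following property. If $\varphi$ has a clique, then it has a clique all of whose words are $N$-tight.*

We prove Lemma 5.6 in Section 5.2, after deriving the theorem.

*Proof of Theorem 5.1.* Take $N$ from Lemma 5.6, and let $k=30Nn+\kappa$. We show that $\varphi$ has a clique if and only if $R_k$ has a clique of rigid grammars. The latter is decidable by Lemma 3.7.

A rigid grammar has only one value. So by Lemma 3.5, the values of a clique of rigid grammars form a clique of $\varphi$.

Conversely, let $(\bar a_i)$ be a clique of $\varphi$ with $N$-tight words. Let $P_i$ consist of all letters of positive level in $L(\bar a_i)$. By Lemma 5.5, it has at most $15Nn$ letters per level. Condition (2) holds trivially for every pair $i<j$. By Lemma 3.6, the grammars $G(\bar a_i,P_i)$ form a clique of $R_k$. Their holes are letters of $\Sigma$, so they are rigid. ∎

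### 5.2 Quantifier-Free Formulas Have Tight Cliques

We first describe how to make a diagram tight by changing the alphabet. Let $\Gamma$ be the least set that contains $\Sigma$ and a new letter $\langle w\rangle$ for each $w\in\Gamma^*$ with $|w|\ge2$. It is countable. Put $\langle a\rangle=a$ for $a\in\Gamma$. Let $\mathrm{fl}:\Gamma^*\to\Sigma^*$ be the morphism that removes all brackets. The type of $w\in\Gamma^*$ is $\mu(\mathrm{fl}(w))$.

Let $D$ be a diagram over $\Gamma$, and let $B$ be a set of its gaps. Let $C$ be the set of gaps connected to a seam or to a gap in $B$. Cut each word $w$ of $D$ at its gaps in $C$, say $w=w_1\cdots w_r$, and put
$$w^C=\langle w_1\rangle\cdots\langle w_r\rangle .$$
Clearly $\mathrm{fl}(w^C)=\mathrm{fl}(w)$. Since $C$ contains all seams and is closed under links, $(uv)^C=u^Cv^C$ for every join. So the words $w^C$ and the joins $(u^C,v^C)$ form a diagram $D^C$, no larger than $D$.

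Every gap of $D^C$ is the image of a gap in $C$. Links are mapped to links, and seams to seams. Therefore:

> (Cut) Every gap of $D^C$ is connected to a seam or to the image of a gap in $B$.

A valid equality $w_1\cdots w_r=w_1'\cdots w'_{r'}$ between products of nonempty words has an associated diagram. Its words are the factors and the partial products $w_1\cdots w_l$ and $w'_1\cdots w'_l$. Its joins are the pairs $(w_1\cdots w_l,w_{l+1})$ and $(w'_1\cdots w'_l,w'_{l+1})$. If $D$ contains this diagram, then the equality remains valid when each factor $w$ is replaced by $w^C$.

*Proof of Lemma 5.6.* Let $(\bar a_i)$ be a clique. We pass to infinite subsequences several times, renumbering each time.

**Step 1: Normalization.** By Ramsey's theorem, we may assume that the type of each component is independent of $i$. We may also assume that each word equation of $\varphi$ has the same truth value on all pairs $i<j$.

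Append the letters of $\Sigma$ to every tuple as additional components, and use the corresponding variables in place of constants. Delete the components that are empty, together with the occurrences of their variables. An equation with an empty side now has a fixed truth value on nonempty words, and we ignore it. We are left with a set $E$ of true equations and a set $E^-$ of false equations, all without constants.

Types determine letters and all regular constraints. It therefore suffices to find tuples of nonempty $N$-tight words with the same types that, for all $i<j$, satisfy every equation in $E$ and none in $E^-$. There are finitely many possibilities for $E$, $E^-$ and the deleted components, so it suffices to compute $N$ for each.

**Step 2: A small basis.** Embed $\Gamma^*$ into the monoid of $2\times2$ integer matrices. This is possible because that monoid contains a free monoid of countable rank. Let $\Delta$ be the largest length of a side of an equation in $E$. For a tuple $\bar a$ over $\Gamma^+$, let $\mathbf v(\bar a)\in\mathbb Q^d$ list the monomials of degree at most $\Delta$ in the entries of its matrices. The dimension $d$ is computable from $\varphi$.

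Each equation in $E$ holds for $(\bar a,\bar b)$ if and only if four fixed bilinear forms vanish on $(\mathbf v(\bar a),\mathbf v(\bar b))$. Call a set of tuples over $\Gamma^+$ *null* if $E$ holds for all ordered pairs of its elements, including pairs of equal elements.

The spaces $\mathrm{span}\{\mathbf v(\bar a_j):j\ge i\}$ decrease with $i$. After discarding finitely many tuples, they all equal one space $\Lambda$. Each of our forms vanishes on $\{\mathbf v(\bar a_i)\}\times\Lambda$ for every $i$, and hence on $\Lambda\times\Lambda$. So the set of all $\bar a_i$ is null.

Extend it to a maximal null set $Y$. Choose $X\subseteq Y$ with $|X|\le d$ such that $\mathbf v(X)$ spans the same space as $\mathbf v(Y)$. By bilinearity and maximality,
$$\text{if } X\cup\{\bar b\}\text{ is null, then }\bar b\in Y. \tag{3}$$
Call the components of the tuples in $X$ the *base words*. We have no bound on their lengths.

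**Step 3: Simplifying each tuple separately.** Let $D_i$ contain the base words, the components of $\bar a_i$, and the diagrams of all instances of $E$ on ordered pairs from $X\cup\{\bar a_i\}$. Its size is bounded computably in terms of $\varphi$.

Apply (Cut) to $D_i$, taking for $B$ all gaps of the base words. The base words do not change. Let $D_i'$ be the resulting diagram and $\bar b_i$ the image of $\bar a_i$. Then $X\cup\{\bar b_i\}$ is null, so $\bar b_i\in Y$ by (3). Hence $E$ holds for every pair $(\bar b_i,\bar b_j)$, although the tuples were changed independently. Moreover,
$$\text{every gap of }D_i'\text{ is connected in }D_i'\text{ to a seam or to a gap of a base word.} \tag{4}$$

**Step 4: Simplifying the base words.** For $i<j$, let $D_{ij}$ be the union of $D_i'$, $D_j'$ and the diagrams of the instances of $E$ on $(\bar b_i,\bar b_j)$. Its size is at most a number $N_1$ that is computable from $\varphi$. Let $C_{ij}$ be the set of its gaps that are connected to a seam.

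The base words have finitely many gaps. By Ramsey's theorem, we may assume that $C_{ij}$ contains the same ones for all $i<j$. By (4), a gap of $D_i'$ then belongs either to all of the sets $C_{ij}$ ($j>i$) and $C_{li}$ ($l<i$), or to none of them. So cutting $\bar b_i$ along any of these sets gives the same tuple $\bar c_i$.

It follows that $E$ holds for $(\bar c_i,\bar c_j)$ whenever $i<j$. By (Cut) with $B=\emptyset$, the components of $\bar c_i$ are $N_1$-tight. Since $\mathrm{fl}(\bar c_i)=\bar a_i$, the types are unchanged and the equations in $E^-$ remain false.

**Step 5: Returning to $\Sigma$.** We use a standard effective dichotomy for regular languages. Either the language is a finite union of sets $u_0v_1^*u_1\cdots v_r^*u_r$, or it contains a set $u\{v,v'\}^*u'$ with $v\neq v'$ and $|v|=|v'|$. The first case occurs when no state of a trim deterministic automaton lies on two different simple cycles, and the second case occurs otherwise.

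Call a type $s$ *thin* if $\mu^{-1}(s)$ is of the first kind. Otherwise call it *thick*, and fix suitable words $u_s,v_s,v'_s,u'_s$. For each thick $s$, take three new letters $\mathsf A_s,\mathsf B_s,\mathsf C_s$, and let $F$ be the set of all new letters. Fix an injection $e:\Gamma\to\mathbb N$. Define a morphism $\eta:\Gamma^*\to(\Sigma\cup F)^*$ by
$$\eta(g)=\begin{cases}\mathrm{fl}(g)&\text{if the type of }g\text{ is thin},\\ \mathsf A_s\mathsf B_s^{\,e(g)}\mathsf C_s&\text{if the type }s\text{ of }g\text{ is thick}.\end{cases}$$
The word $\eta(w)$ determines $\mathrm{fl}(w)$. So the equations in $E^-$ remain false after applying $\eta$.

Fix $\ell\ge1$ with $2^\ell>|E^-|$. Let $\Theta$ be the finite set of morphisms $\theta:(\Sigma\cup F)^*\to\Sigma^*$ that fix $\Sigma$ and satisfy
$$\theta(\mathsf A_s)\in u_s\{v_s,v'_s\}^\ell,\qquad \theta(\mathsf B_s)\in\{v_s,v'_s\}^\ell,\qquad \theta(\mathsf C_s)\in\{v_s,v'_s\}^\ell u'_s .$$
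Each letter of $F$ has $2^\ell$ possible images, all nonempty and of the same length.

We claim that if $U\ne V$ in $(\Sigma\cup F)^*$, then a uniformly random $\theta\in\Theta$ satisfies $\theta(U)=\theta(V)$ with probability at most $2^{-\ell}$. Cancel the longest common prefix of $U$ and $V$. If one word becomes empty, or both now start with letters of $\Sigma$, the probability is zero. Otherwise, by symmetry, $U$ starts with some $f\in F$, and $V$ starts with a different letter.

Let $r$ be the longest prefix of $V$ that does not contain $f$. It is nonempty. If $\theta(U)=\theta(V)$, then $\theta(f)$ is a prefix of $\theta(r)\theta(f)$, and hence of $\theta(r)^\omega$. Once the images of the other letters are fixed, at most one choice of $\theta(f)$ has this property. This proves the claim.

By the union bound, for each pair $i<j$ some $\theta\in\Theta$ keeps all equations in $E^-$ false on $(\eta(\bar c_i),\eta(\bar c_j))$. By Ramsey's theorem, we may assume that one $\theta$ works for all pairs.

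The morphism $\theta\circ\eta$ preserves types and the equations in $E$. It maps each letter to a nonempty word that is a product of boundedly many powers of words from a computable finite set. By Lemma 5.4(1) and (2), these images are $c$-tight for a computable $c$. By Lemma 5.4(3), the tuples $\theta(\eta(\bar c_i))$ consist of $N_1(c+4)$-tight words. They have all the properties required in Step 1. ∎

## 6 Lower Bounds

The following observations show that the hypotheses of Corollaries 4.2 and 5.2 cannot simply be removed.

**Theorem 6.1.**

1. *Well-foundedness of transitive relations and monadic decomposability are PSPACE-hard for quantifier-free formulas.*
2. *Both problems become undecidable if linear length constraints are allowed.*
3. *Well-foundedness is undecidable for quantifier-free formulas without the transitivity assumption.*
4. *Monadic decomposability is undecidable for existential formulas.*

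*Proof.* Let $\chi(\bar x)$ be quantifier-free. The relation $\varphi(\bar x,\bar y):=\chi(\bar x)$ is transitive, and it is well-founded if and only if $\chi$ is unsatisfiable. For new variables $y,z$, the formula $\chi(\bar x)\wedge y=z$ is monadically decomposable if and only if $\chi$ is unsatisfiable. Now (1) follows from PSPACE-hardness of intersection nonemptiness for finite automata [17]. Statement (2) follows from the undecidability of word equations with length constraints [28].

For (3), write a configuration of a Turing machine as its state, left tape and right tape. The step relation is quantifier-free. It is well-founded exactly when the machine halts from every finite configuration, which is undecidable [14].

For (4), it is undecidable whether an existential formula $\chi(x)$ holds for all $x$ [10]. The formula $\chi(x)\vee y=z$ is monadically decomposable exactly when it does. ∎

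## 7 Related Work

**Cliques and Decomposability.** Dang and Ibarra [8] decide the existence of chains for transitive relations in mixed linear arithmetic. To and Libkin [26] do so for word- and tree-automatic relations. Bergsträßer, Ganardi, Lin and Zetzsche treat general cliques in automatic structures [3] and in linear arithmetic [4], and derive results on both termination and decomposability. These are the closest precedents for our theorems, and Theorem 3.1 is the final step of both our algorithms.

The characterization of decomposability by finite index, and its use through cliques, appear in [18, 5, 2, 3]. Veanes et al. [27] give a generic semi-algorithm that finds a decomposition when one exists, and Hague et al. [13] study the problem for integer linear arithmetic. Corollary 5.2 supplies a termination test for such a search over word equations.

**Word Equations and Compression.** Parsing at local minima is a form of locally consistent parsing [20, 7]. Tracking a compressed solution only near the boundaries of variables underlies the algorithms of Plandowski [21] and Jeż [15]. Tightness is a variant of the observation of Plandowski and Rytter [22] that, in a minimal solution, every factor has an occurrence touching such a boundary. Passing to matrices to replace many equations by few goes back to the proofs of Ehrenfeucht's conjecture [1, 12]. These works compress one solution or reduce one system. Here we must compress infinitely many interdependent solutions at once, which is the role of Definition 3.4 and Lemma 5.6.

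## 8 Conclusion and Future Work

We have shown that well-foundedness of transitive existential relations, and cliques and decomposability of quantifier-free formulas, are decidable for word equations with regular constraints.

Two questions remain. The first is the clique problem for arbitrary existential formulas. Theorem 4.1 may answer either way on a formula that has a chain but no clique. The second is the exact complexity. We have not tried to optimize our algorithms, and Theorem 6.1 gives only PSPACE-hardness.

## A Proofs for Section 3

*Proof of Lemma 3.2.* We use three facts that follow directly from the definition of a break.

- (a) Two consecutive gaps are never both breaks. The first would require the second to be no descent.
- (b) Let $s$ be an occurrence of a factor in $w$. Every break of $s$ is a break of $w$. The only other gap of $s$ that can be a break of $w$ is the gap before the last maximal run of equal letters in $s$. If this gap exists, it lies strictly inside the last block of $s$.
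- (c) If $s$ is a suffix of $w$, then a gap of $s$ is a break of $s$ exactly when it is a break of $w$.

Start with $\alpha_0=u$, $\beta_0=v$ and $p_0=q_0=m_0=\varepsilon$. Suppose that the words of level $t$ are defined. Let $\gamma_t$ be the last block of $\alpha_t$, and let $\alpha_{t+1}$ be $\pi(\alpha_t)$ without its last letter. Let $\delta_t$ be the first block of $\beta_t$, and let $\beta_{t+1}$ be $\pi(\beta_t)$ without its first letter. If $\alpha_t$ or $\beta_t$ is empty, the two corresponding words are empty.

By (b), $\alpha_{t+1}$ is a prefix of both $u^{(t+1)}$ and $(uv)^{(t+1)}$. By (c), $\beta_{t+1}$ is a suffix of both $v^{(t+1)}$ and $(uv)^{(t+1)}$. In $(uv)^{(t+1)}$ these two words do not overlap, since they expand to disjoint parts of $(uv)^{(t)}$. Let $p_{t+1},q_{t+1},m_{t+1}$ be the remaining parts of the three words. Then (1) holds.

It remains to count the breaks of $(uv)^{(t)}$ strictly inside $\gamma_tm_t\delta_t$. By (b) and (c), at most one lies strictly inside $\gamma_t$, and none lies strictly inside $\delta_t$. The other gaps are consecutive, and there are at most $|m_t|+1\le6$ of them. By (a), at most three are breaks. So there are at most four breaks, and $|m_{t+1}|\le5$. The same count applies to $\gamma_tp_t$ and $q_t\delta_t$. ∎

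*Proof of Lemma 3.7.* We define $R_k$ in weak monadic second-order logic (WMSO) over the infinite binary tree $\{0,1\}^*$. The node $1^t$ represents level $t$, and the node $1^t01^a$ represents the symbol $(t,a)$. The level of a symbol, the successor relation on levels, and the order of symbols on one level are all definable.

*Monotone words.* A *column* is a finitely supported function $f$ from symbols to $\mathbb N$. We encode it by the finite set of nodes $1^t01^a01^b$ such that bit $b$ of $f(t,a)$ is one. On level $t$, a column describes the non-decreasing word
$$f_t^{\uparrow}=(t,0)^{f(t,0)}(t,1)^{f(t,1)}\cdots$$
and its reversal $f_t^{\downarrow}$. Every monotone word over the symbols of level $t$ has one of these forms.

Equality and addition of entries at the same symbol are definable by binary arithmetic along one branch. Hence the following relations are definable.

- We have $f_t^\uparrow=g_t^\uparrow\, {g'}_t^{\uparrow}$ exactly when, on level $t$, $f=g+g'$ and no symbol in the support of $g$ exceeds a symbol in the support of $g'$. The case of $\downarrow$ is dual.
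- We have $f_t^\uparrow=g_t^\downarrow$ exactly when, on level $t$, $f=g$ and the support has at most one symbol.

A product of $r$ monotone words equals a product of $r'$ monotone words if and only if the two factorizations have a common refinement into at most $r+r'$ monotone words. Therefore, for fixed $r$ and $r'$, equality of such products is definable.

The type of a monotone word is definable too. A power $s^e$ in $M$ is determined by $e$ up to a fixed threshold and modulo a fixed period. These are regular properties of the binary expansion of $e$. The product of the powers is then computed by a finite automaton running along the branch $1^t01^*$.

*Grammars.* We encode a grammar of width at most $k$ by:

- one set of symbols for each type;
- disjoint sets $X_1,\dots,X_k$, each with at most one symbol per level, that together contain the symbols with rules;
- columns $f_1,g_1,\dots,f_k,g_k$, where the rule of the level-$(t+1)$ symbol of $X_i$ is $(f_i)_t^\uparrow (g_i)_t^\downarrow$;
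- one set with at most one element for the height and for each root.

By the above, it is definable that such a tuple encodes a grammar, that the grammar is rigid, and that one grammar extends another. Condition (R2) is definable directly. Descent of a root is witnessed by a set with one symbol on each level between the two heights, each having the next lower one as its rule.

A certificate is given by $15$ sets with at most one symbol per level. For each level $t$, the words $\gamma_t$ and $\delta_t$ are given by two existentially quantified columns each. Every side of an equation in (1) is a product of at most ten monotone words. The condition on the roots involves only words of length at most one. So (R1) and (R3) are definable, and existential quantification over $H$ defines $R_k$.

A tuple of finite sets of nodes can be viewed as a finite labelled binary tree. Under this view, WMSO-definable relations are effectively tree-regular [9, 25]. A clique of codes either has an infinite subsequence of pairwise distinct trees, or repeats a tree. Theorem 3.1 detects the first case. The second occurs exactly when some tree is related to itself, which is an emptiness test for tree automata. The same argument applies to the restriction of $R_k$ to rigid grammars. ∎

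## B Proofs for Section 5

*Proof of Lemma 5.4.* A single letter has no gaps, so it forms a tight diagram of size one. The cases involving empty words are trivial. Let $D=(W,J)$ be a tight diagram of size at most $N$ that contains $u$.

(1) Take the union of $D$ and a tight diagram for $v$, and add the word $uv$ and the join $(u,v)$. Every gap of $uv$ is the new seam, or is linked to a gap of $u$ or $v$.

(2) For $e\ge2$, add the words $u^{e-1},u^e$ and the joins $(u,u^{e-1})$ and $(u^{e-1},u)$. A gap $(u^e,g)$ with $g>|u|$ is connected to $(u^e,g-|u|)$ through $u^{e-1}$. A gap $(u^e,g)$ with $g\le|u|$ is a seam or is linked to a gap of $u$. Every gap of $u^{e-1}$ is linked to a gap of $u^e$.

(3) For each $w\in W$ of length at least two, write $w=w'a$ with $a$ a letter. Add the words $w'$ and $a$, and the join $(w',a)$. Apply $\theta$ to all words and joins. Finally, for each letter $a$ that ends a word of $W$, add a tight diagram of size at most $c$ for $\theta(a)$. The total size is at most $N+3N+Nc$.

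The gaps of the words $\theta(w')$ are linked to gaps of $\theta(w)$. So it suffices to consider a gap of $\theta(w)$ with $w\in W$. There are three cases.

- The gap lies between the images of two letters. It corresponds to a gap of $w$, and a path to a seam in $D$ carries over.
- The gap lies inside the image of the last letter $a$ of $w$. It is equal or linked to a gap of $\theta(a)$, and hence connected to a seam.
- The gap lies inside the image of another letter of $w$. In $D$, follow a path from the gap just after this letter to the seam of a join $(u_1,u_2)$. Each link also matches the two letters that precede the linked gaps. So our gap is connected to a gap inside the image of the last letter of $u_1$, and the previous case applies. ∎

*Proof of Lemma 5.5.* Let $w$ be nonempty, let $(W,J)$ be a tight diagram of size at most $N$ that contains it, and fix $t$. Call a letter of $A_t$ *special* if it is the last letter of $u^{(t)}$ for some $u\in W$, or if it occurs in one of the words $p_t,q_t,m_t$ that Lemma 3.2 provides for a join in $J$. There are at most $|W|+15|J|\le15N$ special letters. We show that no other letter occurs.

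Let $c\in A_t$ be a letter that is not special. Let $Z$ be the set of pairs $(u,g)$ such that $u\in W$ and the expansion of some occurrence of $c$ in $u^{(t)}$ ends at position $g$ of $u$. Since $c$ is never a last letter, all these pairs are gaps.

Consider a join $(u,v)$. The letter $c$ occurs in $u^{(t)}$ only within $\alpha_t$, in $v^{(t)}$ only within $\beta_t$, and in $(uv)^{(t)}$ only within $\alpha_t$ or $\beta_t$. Hence the gaps of $uv$ in $Z$ are exactly those that this join links to gaps of $u$ or $v$ in $Z$. In particular, its seam is not in $Z$.

Thus $Z$ is closed under links and contains no seam. Since the diagram is tight, $Z$ is empty. So $c$ does not occur in $w^{(t)}$. ∎
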